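\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathrm L}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\ird}[1]{\int_{\R^{2d}}{#1}\,dz}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}

\title[Intermediate asymptotics by symmetry]{Intermediate asymptotics by symmetry for\\ a nonlinear kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short and self-contained proof of a theorem of Brigati, Carlier and Dolbeault: the Cauchy problem for $\partial_tf+v\cdot\nabla_xf=\Delta_vf^m$ is well posed, and its solution approaches the fundamental solution in $\LL^1$ for large times. Solutions are understood here as weak solutions with locally square integrable velocity gradients. Compactness in the position variable follows from the $\LL^1$-contraction and the invariance under dilations and rotations. The limit is identified by a quarter turn in the phase space. No averaging lemma and no entropy-entropy production or Csisz\'ar-Kullback inequality is needed. One argument covers all the exponents, and the initial datum need not lie between two self-similar profiles.
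\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

The Green function of A.~Kolmogorov~\cite{Kolmogorov} describes the spreading of a point mass under free transport and linear diffusion in velocity. The Barenblatt-Pattle solutions~\cite{Barenblatt,Pattle} do the same for nonlinear diffusions without transport, whose large time behaviour they determine, see~\cite{Vazquez}. In~\cite{BCD}, G.~Brigati, G.~Carlier and J.~Dolbeault found an explicit solution which combines the two effects and showed that it attracts other solutions. Our purpose is to prove their theorem by elementary means.

\medskip The equation under study is
\begin{equation}\label{Eqn:f}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m\,,\quad t>0\,,\quad z=(x,v)\in\R^d\times\R^d\,,
\end{equation}
in the range
\begin{equation}\label{Range}
1-\tfrac1d<m<1+\tfrac1d\,,\quad m\neq1\,.
\end{equation}
In particular $0<m<2$. We write $\nrm\cdot p$ for the norm of $\LL^p(\R^{2d})$. Following~\cite{BCD}, let
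\[
A:=\frac{1+d-d\,m}{3-d+d\,m}\in(0,1)\,,\quad H(x,v):=\tfrac{1+A}2\,\big(|v|^2+A\,|x|^2\big)\,,
\]
and, for any $\gamma$ such that $(1-m)\,\gamma>0$, define the \emph{profile}
\[
g_\gamma:=\big(\tfrac{1-m}m\,(\gamma+H)\big)_+^{\frac1{m-1}}\,.
\]
The profiles are bounded, integrable and nonincreasing with respect to $\gamma$. Their mass is proportional to $|\gamma|^{d+1/(m-1)}$, so that exactly one of them, $g_\star=g_{\gamma_\star}$, has unit mass. With the isometries of $\LL^1(\R^{2d})$ given for $t>0$ by
\[
(\mathsf S_t\,g)(x,v):=R(t)^{-d\,(1+A)}\,g\Big(\frac x{R(t)},\frac v{R(t)^A}-\frac x{R(t)}\Big)\,,\quad R(t):=\big((1-A)\,t\big)^{\frac1{1-A}}\,,
\]
we set $f_\gamma(t):=\mathsf S_t\,g_\gamma$. Since $d\,(1-m)\,(1+A)=3\,A-1$, this means
\begin{equation}\label{fgamma}
f_\gamma(t,x,v)=\Big(\tfrac{1-m}m\,\Big(R(t)^{3A-1}\,\gamma+\tfrac1\ell\,H\big(\tfrac x\ell,v-\tfrac x\ell\big)\Big)\Big)_+^{\frac1{m-1}}\,,\quad\ell=(1-A)\,t\,.
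\end{equation}
The \emph{fundamental solution} is $f_\star:=f_{\gamma_\star}$.

\medskip We call \emph{solution} of~\eqref{Eqn:f} a nonnegative function $f\in\mathcal C\big([0,\infty);\LL^1(\R^{2d})\big)$ which is bounded on $[0,T]\times\R^{2d}$ for each $T>0$, solves~\eqref{Eqn:f} in the sense of distributions, and satisfies the local energy condition
\begin{equation}\label{Energy}
\nabla_vf^{m/2}\in\LL^2_\loc\big((0,\infty)\times\R^{2d}\big)\,.
\end{equation}

\begin{theorem}\label{Thm:Main} Let $d\ge1$ and let $m$ satisfy~\eqref{Range}. For any nonnegative $f_0\in\LL^1\cap\LL^\infty(\R^{2d})$ with $\nrm{f_0}1=1$, Equation~\eqref{Eqn:f} has exactly one solution $f$ such that $f(0)=f_0$. This solution conserves mass and
\[
\lim_{t\to+\infty}\nrm{f(t)-f_\star(t)}1=0\,.
\]
\end{theorem}

\noindent In~\cite[Theorem~1]{BCD}, it is also assumed that $g_{\gamma_1}(x,v-x)\le f_0(x,v)\le g_{\gamma_2}(x,v-x)$ for two profiles. Such data are bounded, so they are all covered by Theorem~\ref{Thm:Main}.

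There is one difference in the uniqueness statements. Weak solutions are defined in~\cite{BCD} without~\eqref{Energy}, and for their $\LL^1$-contraction the reader is referred there to approximation methods for equations without transport. We prove the contraction, but we use~\eqref{Energy} to do so, and we make no claim on distributional solutions which would violate it. Condition~\eqref{Energy} only says that $\nabla_vf$ and $\nabla_vf^m$ are locally square integrable. It is satisfied by the solution constructed in~\cite{BCD}, which is therefore the same as ours. Both facts are checked in Section~\ref{Sec:Further}.

\medskip As in~\cite{BCD}, large times are studied in \emph{self-similar variables}. Fix $t_0>0$ and define $g$ by
\begin{equation}\label{SSCoV}
f(t)=\mathsf S_{t_0+t}\,g\Big(\log\frac{R(t_0+t)}{R(t_0)}\Big)\,.
\end{equation}
Using $R'=R^A$, one checks that~\eqref{Eqn:f} is equivalent to
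\begin{equation}\label{Eqn:g}
\mathsf Dg=\nabla_v\cdot J\,,\quad\mbox{where}\quad\mathsf D:=\partial_t+v\cdot\nabla_x-A\,x\cdot\nabla_v\,,\quad J:=\nabla_vg^m+g\,\nabla_vH\,.
\end{equation}
Solutions of~\eqref{Eqn:g} are defined in the same way as those of~\eqref{Eqn:f}, and~\eqref{SSCoV} maps one class onto the other. Each $g_\gamma$ is a stationary solution, because $\mathsf DH=0$, its flux $J$ vanishes, and $g_\gamma^{m/2}$ is of class $\mathcal C^1$.

Existence and contraction are proved in Section~\ref{Sec:Cauchy}. The convergence is proved in Section~\ref{Sec:Asymptotics} and rests on three observations.
\begin{enumerate}
\item Between two profiles, the derivative of the entropy density is bounded. This gives $J\in\LL^2\big((0,\infty)\times\R^{2d}\big)$ without any moment estimate.
\item Dilations and rotations act on the solutions of~\eqref{Eqn:g}. By contraction, the derivatives of $g$ along these actions stay bounded. Together with $\nabla_v$, they span all directions as soon as $x\neq0$, which gives compactness.
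\item In a quarter of a period, the characteristics of $\mathsf D$ exchange $x$ and $v$. In the limit, the flux vanishes in $v$, hence also in $x$, and this characterizes the profiles.
\end{enumerate}
The only external result of some substance is the compactness theorem in $\mathrm{BV}$.

\medskip Concerning earlier work, the only proof of the convergence known to us is the one of~\cite{BCD}. We keep its barriers, its entropy, which goes back to~\cite{Newman,Ralston}, its use of translations in the existence proof, and its general plan of dissipation, compactness and identification of the limit. In~\cite{BCD}, the spatial density is compact by a velocity averaging lemma, and $g$ is compared with a local equilibrium by means of Gagliardo-Nirenberg and Csisz\'ar-Kullback inequalities. The cases $m<1$, $1<m<3/2$ and $m\ge3/2$ are treated separately, the last one by reference to~\cite[Appendix~A]{BDM}. None of these steps is needed here. Well-posedness is also studied in~\cite{HWZ}, for renormalized kinetic solutions and nonlinearities which include fast diffusions. For the equation with friction, see~\cite{BDM} for well-posedness,~\cite{BCDQ} for a variational construction, and~\cite{CKS} for exponential convergence on the torus if $m\ge1$, under bounds on macroscopic quantities.

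Several of our tools are classical. The idea of estimating a derivative by combining contraction with a scaling invariance is that of B\'enilan and Crandall~\cite{BenilanCrandall}. Order preserving approximations by finite differences are in the spirit of~\cite{CrandallTartar,dTEJ}, the cut-off for $m<1$ is in the spirit of~\cite{HerreroPierre}, and the chain rule is an easy case of the commutator argument of~\cite{DiPernaLions}. The contraction comes from a Kato inequality, as in~\cite{HWZ}, and the cross term is handled by completing a square, as in~\cite{YamadaWatanabe,ChenPerthame}. The transfer of dissipation from $v$ to $x$ by transport is the basic mechanism of hypocoercivity~\cite{Villani}. For the use of contraction to pass from special to general initial data, see~\cite[Chapter~18]{Vazquez}.

\section{Existence, contraction and comparison}\label{Sec:Cauchy}

\subsection{A cut-off and a chain rule}

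Let $\theta:\R\to[0,1]$ be smooth, with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$, and let $\chi_r:=\theta(H/r^2)$. Then $|\nabla\chi_r|\le C/r$ and $|\Delta_v\chi_r|\le C/r^2$, and these derivatives are supported in $\{r^2\le H\le2\,r^2\}$. For any function $f\ge0$ on $\R^{2d}$, we infer that $\ird{f\,|v\cdot\nabla_x\chi_r|}\le C\int_{\{H\ge r^2\}}f\,dz$ and, by H\"older's inequality,
\[
\ird{f^m\,|\Delta_v\chi_r|}\le\begin{cases}C\,r^{2d(1-m)-2}\,\nrm f1^m&\mbox{if }m<1\,,\\[2pt]
C\,r^{-2}\,\nrm f\infty^{m-1}\,\nrm f1&\mbox{if }m>1\,.\end{cases}
\]
Since $d\,(1-m)<1$, any nonnegative $f\in\LL^\infty\big((0,T);\LL^1\cap\LL^\infty(\R^{2d})\big)$ satisfies
\begin{equation}\label{Cutoff}
\lim_{r\to+\infty}\int_0^T\!\!\ird{\big(f\,|v\cdot\nabla_x\chi_r|+f^m\,|\Delta_v\chi_r|\big)}\,dt=0\,.
\end{equation}

\begin{lemma}\label{Lem:Chain} Let $Y=\partial_t+Bz\cdot\nabla_z$, where $B$ is a matrix with zero trace. Assume that $Yw=\nabla_v\cdot F$ on $(0,\infty)\times\R^{2d}$, with $w\in\LL^\infty_\loc$ and $\nabla_vw$, $F\in\LL^2_\loc$. Then, for any $\beta\in\mathcal C^2(\R)$,
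\[
Y\beta(w)=\nabla_v\cdot\big(\beta'(w)\,F\big)-\beta''(w)\,\nabla_vw\cdot F\,.
\]
\end{lemma}
\begin{proof} Let $w_\varepsilon=w*\varrho_\varepsilon$, where $\varrho_\varepsilon=\varepsilon^{-2d-1}\varrho(\cdot/\varepsilon)$ is a standard mollifier in $(t,z)$. Since $Bz$ is linear and divergence free,
\[
Yw_\varepsilon=\nabla_v\cdot(F*\varrho_\varepsilon)+w*k_\varepsilon\quad\mbox{with}\quad k_\varepsilon=\varepsilon^{-2d-1}k(\cdot/\varepsilon)\,,\quad k=\nabla_z\cdot(\varrho\,Bz)\,.
\]
The kernel $k$ has zero integral, so $w*k_\varepsilon\to0$ in $\LL^2_\loc$. We multiply by $\beta'(w_\varepsilon)$, use the classical chain rule and let $\varepsilon\to0$. Each term converges, because $w_\varepsilon\to w$ a.e.~and locally boundedly, while $\nabla_vw_\varepsilon\to\nabla_vw$ and $F*\varrho_\varepsilon\to F$ in $\LL^2_\loc$.\end{proof}

\subsection{Construction of a solution}

\begin{proposition}\label{Prop:Existence} For any nonnegative $f_0\in\LL^1\cap\LL^\infty(\R^{2d})$, Equation~\eqref{Eqn:f} has a solution such that $f(0)=f_0$ and $\nrm{f(t)}1=\nrm{f_0}1$ for all $t\ge0$.\end{proposition}
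\begin{proof} We replace $\Delta_v$ by finite differences. For $\varepsilon\in(0,1)$, let $\varphi(s):=(s+\varepsilon)^m$ and
\[
\Delta_\varepsilon u(x,v):=\varepsilon^{-2}\sum\nolimits_\omega\big(u(x,v+\varepsilon\,\omega)-u(x,v)\big)\,,
\]
where $\omega$ runs over the vectors of the canonical basis of $\R^d$ and their opposites.

\smallskip\noindent$\bullet$ \emph{Approximate solutions}. Let $N:=\nrm{f_0}\infty$, $X:=\{f\in\LL^1(\R^{2d}):0\le f\le N\}$ and
\[
\mathcal Pf:=f+K^{-1}\,\Delta_\varepsilon\varphi(f)\quad\mbox{with}\quad K:=2\,d\,\varepsilon^{-2}\max\nolimits_{[0,N]}\varphi'\,.
\]
The functions $\varphi$ and $s\mapsto s-2\,d\,\varepsilon^{-2}K^{-1}\varphi(s)$ are nondecreasing on $[0,N]$. Hence $\mathcal P$ preserves the order between functions with values in $[0,N]$, and
\[
|\mathcal Pf_1-\mathcal Pf_2|\le|f_1-f_2|+K^{-1}\,\Delta_\varepsilon|\varphi(f_1)-\varphi(f_2)|\quad\forall\,f_1,f_2\in X\,.
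\]
The last term has zero integral and $\mathcal P$ fixes the constants, so $\mathcal P$ maps $X$ to $X$ and is $1$-Lipschitz in $\LL^1$. With $\mathsf U_tf(x,v):=f(x-t\,v,v)$, the right-hand side of
\begin{equation}\label{Duhamel}
f_\varepsilon(t)=e^{-Kt}\,\mathsf U_tf_0+\int_0^tK\,e^{-K(t-s)}\,\mathsf U_{t-s}\,\mathcal Pf_\varepsilon(s)\,ds
\end{equation}
is an average of elements of $X$. It defines a contraction of $\mathcal C([0,T];X)$ with ratio $1-e^{-KT}$, for any $T>0$. Thus~\eqref{Duhamel} has a unique global solution, which satisfies
\begin{equation}\label{Eqn:feps}
(\partial_t+v\cdot\nabla_x)f_\varepsilon=\Delta_\varepsilon u_\varepsilon\,,\quad u_\varepsilon:=(f_\varepsilon+\varepsilon)^m\,.
\end{equation}
By Gr\"onwall's lemma, the $\LL^1$ distance between two solutions of~\eqref{Duhamel} is at most the distance between their initial data. In particular $\nrm{f_\varepsilon(t)}1\le\nrm{f_0}1$.

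\smallskip\noindent$\bullet$ \emph{Passage to the limit}. If $f_\varepsilon$ solves~\eqref{Duhamel}, so does $f_\varepsilon(t,x+a+t\,b,v+b)$ for any $a$, $b\in\R^d$, with a translated datum. Therefore
\[
\nrm{f_\varepsilon(t,\cdot+a,\cdot+b)-f_\varepsilon(t)}1\le\nrm{f_0(\cdot+a-t\,b,\cdot+b)-f_0}1\,,
\]
and the mollifications of $f_\varepsilon$ in $z$ approximate $f_\varepsilon$ in $\mathcal C([0,T];\LL^1)$, uniformly in $\varepsilon$. For a fixed mollifier, they are bounded and Lipschitz in $(t,z)$ on compact sets, uniformly in $\varepsilon$, by~\eqref{Eqn:feps}. By the Arzel\`a-Ascoli theorem, along a sequence $\varepsilon\to0$, $f_\varepsilon$ converges to some $f$ in $\mathcal C([0,T];\LL^1_\loc)$ for every $T$. We have $f(0)=f_0$, $0\le f\le N$ and $\nrm{f(t)}1\le\nrm{f_0}1$. Moving $\Delta_\varepsilon$ onto the test function, we see that $f$ solves~\eqref{Eqn:f} in the sense of distributions. Testing with $\chi_r$ and using~\eqref{Cutoff}, we find that mass is conserved. This turns the continuity in $\LL^1_\loc$ into continuity in $\LL^1$.

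\smallskip\noindent$\bullet$ \emph{The energy condition}. Let $\eta(s):=s\log s-s$. From $\log y\le y-1$ with $y=\sqrt{a/b}$, we get
\[
(b-a)\log a\le\eta(b)-\eta(a)-\big(\sqrt b-\sqrt a\big)^2\quad\forall\,a,b>0\,.
\]
Since $f_\varepsilon$ is Lipschitz along almost every characteristic, we may multiply~\eqref{Eqn:feps} by $\log u_\varepsilon=m\,\eta'(f_\varepsilon+\varepsilon)$ and obtain
\[
\sum\nolimits_\omega\varepsilon^{-2}\,\big|\sqrt{u_\varepsilon}(t,x,v+\varepsilon\,\omega)-\sqrt{u_\varepsilon}(t,x,v)\big|^2\le\Delta_\varepsilon\eta(u_\varepsilon)-m\,(\partial_t+v\cdot\nabla_x)\,\eta(f_\varepsilon+\varepsilon)\,.
\]
Against a nonnegative test function, the right-hand side is bounded uniformly in $\varepsilon$. These difference quotients of $\sqrt{u_\varepsilon}$ are thus bounded in $\LL^2_\loc$. They converge to $\omega\cdot\nabla_vf^{m/2}$ in the sense of distributions, which proves~\eqref{Energy}.\end{proof}

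\subsection{Contraction and its consequences}

\begin{proposition}\label{Prop:Contraction} For any two solutions $f_1$ and $f_2$ of~\eqref{Eqn:f}, the function $t\mapsto\nrm{(f_1(t)-f_2(t))_+}1$ is nonincreasing.\end{proposition}
\begin{proof} Let $w:=f_1-f_2$, $\psi:=f_1^m-f_2^m$, $\alpha:=m/2\in(0,1)$ and $p_i:=\nabla_vf_i^\alpha$. By~\eqref{Energy},
\begin{equation}\label{Gradients}
\nabla_vf_i=\tfrac2m\,f_i^{1-\alpha}\,p_i\quad\mbox{and}\quad\nabla_vf_i^m=2\,f_i^\alpha\,p_i
\end{equation}
are in $\LL^2_\loc$. Young's inequality gives $f_1^\alpha f_2^{1-\alpha}+f_1^{1-\alpha}f_2^\alpha\le f_1+f_2$, so that
\begin{align*}
\tfrac m4\,\nabla_vw\cdot\nabla_v\psi&=f_1\,|p_1|^2+f_2\,|p_2|^2-\big(f_1^\alpha f_2^{1-\alpha}+f_1^{1-\alpha}f_2^\alpha\big)\,p_1\cdot p_2\\
&\ge-\big(\sqrt{f_1}-\sqrt{f_2}\big)^2\,|p_1|\,|p_2|\ge-\,|w|\,|p_1|\,|p_2|\,.
\end{align*}
For $\delta>0$, take $\beta\in\mathcal C^2(\R)$ with $\beta=0$ on $(-\infty,0]$, $\beta'=1$ on $[\delta,\infty)$ and $0\le\beta''\le2/\delta$. By Lemma~\ref{Lem:Chain},
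\[
(\partial_t+v\cdot\nabla_x)\,\beta(w)\le\nabla_v\cdot\big(\beta'(w)\,\nabla_v\psi\big)+\tfrac8m\,\mathbf 1_{\{0<w<\delta\}}\,|p_1|\,|p_2|\,.
\]
As $\delta\to0$, the last term tends to $0$ in $\LL^1_\loc$. Since $w$ and $\psi$ have the same sign, we are left with
\[
(\partial_t+v\cdot\nabla_x)\,w_+\le\Delta_v\psi_+\,.
\]
We test with $\chi_r$ and conclude by~\eqref{Cutoff}, because $w_+\le f_1$ and $\psi_+\le f_1^m$.\end{proof}

\noindent As a consequence, solutions are unique, ordered data give ordered solutions, and the $\LL^1$ distance between two solutions is nonincreasing. By uniqueness and Proposition~\ref{Prop:Existence}, every solution conserves mass. All these properties carry over to~\eqref{Eqn:g} through~\eqref{SSCoV}.

\section{Entropy and symmetries in self-similar variables}\label{Sec:Asymptotics}

In Sections~\ref{Sec:Flux} to~\ref{Sec:Quarter}, $g$ is a solution of~\eqref{Eqn:g} whose initial datum satisfies, for some $\gamma_1>\gamma_2$,
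\begin{equation}\label{Initial:g}
g_{\gamma_1}\le g_0\le g_{\gamma_2}\,,\quad g_0\mbox{ is locally Lipschitz}\,,\quad\ird{|z|\,|\nabla g_0|}<\infty\,.
\end{equation}
By comparison, $g_{\gamma_1}\le g(t)\le g_{\gamma_2}$ for all $t\ge0$. Assumption~\eqref{Initial:g} is removed in Section~\ref{Sec:MainProof}.

\subsection{An estimate of the flux}\label{Sec:Flux}

\begin{lemma}\label{Lem:Flux} Under Assumption~\eqref{Initial:g}, we have $\int_0^\infty\nrm{J(t)}2^2\,dt<\infty$.\end{lemma}
\begin{proof} Let $\Lambda:=\gamma_1-\gamma_2$ and consider the entropy density and its derivative
\[
E(s,z):=\frac{s^m}{m-1}+\big(\gamma_1+H(z)\big)\,s\,,\quad\mu(s,z):=\partial_sE=\frac m{m-1}\,s^{m-1}+\gamma_1+H(z)\,.
\]
The function $\mu$ increases with $s>0$, and $\mu(g_\gamma(z),z)=\gamma_1-\gamma$ wherever $g_\gamma(z)>0$. If $g_{\gamma_1}(z)=0$, then $m>1$ and $\gamma_1+H(z)\ge0$. Hence, in all cases,
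\begin{equation}\label{mu}
0\le\mu(s,z)\le\Lambda\quad\mbox{if}\quad s>0\quad\mbox{and}\quad g_{\gamma_1}(z)\le s\le g_{\gamma_2}(z)\,.
\end{equation}
From now on we omit the argument $z$. By~\eqref{Gradients}, $\nabla_vg$ and $J$ vanish a.e.~on $\{g=0\}$, and we set $|J|^2/g=0$ there. We claim that $|J|^2/g\in\LL^1_\loc$ and
\begin{equation}\label{LocalEntropy}
\mathsf D\,E(g)=\nabla_v\cdot\big(\mu(g)\,J\big)-|J|^2/g\,.
\end{equation}
Indeed, for $\delta>0$, Lemma~\ref{Lem:Chain} and $\mathsf DH=0$ give
\[
\mathsf D\,E(g+\delta)=\nabla_v\cdot\big(\mu(g+\delta)\,J\big)-\big(m\,(g+\delta)^{m-2}\,\nabla_vg+\nabla_vH\big)\cdot J\,.
\]
With $p=\nabla_vg^{m/2}$, we deduce from~\eqref{Gradients} and $m<2$ that
\[
m\,(g+\delta)^{m-2}\,|\nabla_vg|\,|J|\le4\,g^{m-1}\,|p|^2+2\,g^{m/2}\,|p|\,|\nabla_vH|\,.
\]
The function $g^{m-1}$ is locally bounded, by the upper barrier if $m>1$ and by the lower one if $m<1$. The claim follows by dominated convergence as $\delta\to0$.

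Next we test~\eqref{LocalEntropy} with $\chi_r^2$ between two times $0<t_1<t_2$. We have $\mathsf D\chi_r=0$ and, by~\eqref{mu}, $E(g(t_1))-E(g(t_2))\le\Lambda\,g(t_1)$ and $|\mu(g)\,J|\le\Lambda\,|J|$. Therefore
\begin{align*}
I_r:=\int_{t_1}^{t_2}\!\!\ird{\chi_r^2\,\frac{|J|^2}g}\,dt&\le\Lambda\,\nrm{g_0}1+2\,\Lambda\int_{t_1}^{t_2}\!\!\ird{\chi_r\,|\nabla\chi_r|\,|J|}\,dt\\
&\le\Lambda\,\nrm{g_0}1+\tfrac12\,I_r+2\,\Lambda^2\,(t_2-t_1)\,\nrm{\nabla\chi_r}\infty^2\,\nrm{g_0}1\,.
\end{align*}
Letting $r\to+\infty$, and then $t_1\to0$ and $t_2\to+\infty$, we find that the integral of $|J|^2/g$ on $(0,\infty)\times\R^{2d}$ is at most $2\,\Lambda\,\nrm{g_0}1$. This proves the result, since $g$ is bounded.\end{proof}

\subsection{Compactness by dilations and rotations}

Recall that a sequence which is bounded in $\LL^1_\loc(\Omega)$, with $\Omega$ open, and whose first derivatives are measures with locally uniformly bounded total variation, has a subsequence which converges in $\LL^1_\loc(\Omega)$ and a.e.: see~\cite[Theorem~3.23]{AFP}.

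\begin{lemma}\label{Lem:Compactness} Under Assumption~\eqref{Initial:g}, if $(t_n)$ is a sequence of times such that $\nrm{J(t_n)}2$ is bounded, then $\big(g(t_n)\big)$ is relatively compact in $\LL^1(\R^{2d})$.\end{lemma}
\begin{proof} Let $u_n:=g(t_n)^2$. Since $m<2$ and $g$ is bounded,
\[
\nabla_vu_n=\tfrac2m\,g(t_n)^{2-m}\,\big(J(t_n)-g(t_n)\,\nabla_vH\big)
\]
is bounded in $\LL^2_\loc(\R^{2d})$.

Let $M$ be either the identity or a skew-symmetric $d\times d$ matrix, and $L_s(x,v):=(e^{sM}x,e^{sM}v)$. Set $c_s:=e^{2s/(1-m)}$ in the first case and $c_s:=1$ in the second one. The linear terms of~\eqref{Eqn:g} commute with the composition by $L_s$, and $c_s$ compensates for its effect on $\Delta_vg^m$. Hence $c_s\,g(t)\circ L_s$ is a solution of~\eqref{Eqn:g}. By contraction and~\eqref{Initial:g},
\[
\nrm{c_s\,g(t)\circ L_s-g(t)}1\le\nrm{c_s\,g_0\circ L_s-g_0}1\le C\,|s|\quad\forall\,t\ge0\,,\ |s|\le1\,.
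\]
As $c_s=1+O(s)$ and $g(t)$ is bounded in $\LL^1\cap\LL^\infty$, we also have $\nrm{u_n\circ L_s-u_n}1\le C\,|s|$, with $C$ independent of $n$. Dividing by $s$ and letting $s\to0$, we learn that
\[
Mx\cdot\nabla_xu_n+Mv\cdot\nabla_vu_n
\]
is a measure of total variation at most $C$. The second term has already been estimated. Thus $x\cdot\nabla_xu_n$ and $(x_j\,\partial_{x_i}-x_i\,\partial_{x_j})\,u_n$ are locally bounded measures, uniformly in $n$. By the identity
\[
|x|^2\,\partial_{x_i}=x_i\,(x\cdot\nabla_x)+\sum\nolimits_jx_j\,(x_j\,\partial_{x_i}-x_i\,\partial_{x_j})\,,
\]
the same holds for $\nabla_xu_n$ on $\Omega=\{x\neq0\}$. A subsequence of $(u_n)$, hence of $\big(g(t_n)\big)$, converges a.e. The latter converges in $\LL^1(\R^{2d})$, because it is dominated by $g_{\gamma_2}$.\end{proof}

\subsection{A quarter turn in the phase space}\label{Sec:Quarter}

\begin{proposition}\label{Prop:Convergence} Under Assumption~\eqref{Initial:g}, $g(t)$ converges in $\LL^1(\R^{2d})$, as $t\to+\infty$, to the profile $g_\gamma$ which has the same mass as $g_0$.\end{proposition}
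\begin{proof} Let $\Phi_t$ be the flow of $x'=v$, $v'=-A\,x$. It preserves the Lebesgue measure and
\[
\Phi_\tau(x,v)=\big(v/\sqrt A,-\sqrt A\,x\big)\quad\mbox{for}\quad\tau:=\pi/\big(2\sqrt A\big)\,.
\]
$\bullet$ \emph{The flux vanishes in both variables}. By Lemma~\ref{Lem:Flux}, $t\mapsto\nrm{J(t)}2^2+\nrm{J(t+\tau)}2^2$ is integrable, so it tends to $0$ along some sequence $t_n\to+\infty$. By Lemma~\ref{Lem:Compactness}, we may assume that $g(t_n)\to G$ and $g(t_n+\tau)\to\widetilde G$ in $\LL^1(\R^{2d})$. These limits are bounded and
\begin{equation}\label{ZeroFlux}
\nabla_vG^m+G\,\nabla_vH=0\,,\quad\nabla_v\widetilde G^m+\widetilde G\,\nabla_vH=0
\end{equation}
in the sense of distributions. For any $\phi\in\mathcal C_c^\infty(\R^{2d})$, we have $\mathsf D(\phi\circ\Phi_{t_n-t})=0$. Using this test function in~\eqref{Eqn:g}, we obtain
\[
\Big|\ird{\big(g(t_n+\tau)\circ\Phi_\tau-g(t_n)\big)\,\phi}\Big|\le C_\phi\int_{t_n}^{t_n+\tau}\nrm{J(t)}2\,dt\,,
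\]
which tends to $0$ by Lemma~\ref{Lem:Flux}. Hence $G=\widetilde G\circ\Phi_\tau$. Since $H=H\circ\Phi_\tau$, it follows that
\[
\nabla_xG^m+G\,\nabla_xH=-\sqrt A\,\big(\nabla_v\widetilde G^m+\widetilde G\,\nabla_vH\big)\circ\Phi_\tau=0\,.
\]
Together with~\eqref{ZeroFlux}, this gives $\nabla G^m+G\,\nabla H=0$, where $\nabla$ is the full gradient on $\R^{2d}$.

\smallskip\noindent$\bullet$ \emph{The limit is a profile}. By this equation, $G^m$ is locally Lipschitz, hence of class $\mathcal C^1$, and $z\cdot\nabla G^m=-\,2\,H\,G\le0$. The open set $\mathcal O=\{G>0\}$ is therefore star-shaped with respect to $0$, and it is not empty because $\nrm G1=\nrm{g_0}1>0$. On $\mathcal O$, the function $\frac m{m-1}\,G^{m-1}+H$ has zero gradient, so it equals a constant $-\gamma$, with $(1-m)\,\gamma=m\,G(0)^{m-1}>0$. Thus $G=g_\gamma$ on $\mathcal O$ and, by continuity, $g_\gamma=0$ on $\partial\mathcal O$. As $\{g_\gamma>0\}$ is connected, it coincides with $\mathcal O$, and $G=g_\gamma$ everywhere.

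Finally, $\nrm{g(t)-g_\gamma}1$ is nonincreasing and tends to $0$ along $(t_n)$, so it tends to $0$ as $t\to+\infty$.\end{proof}

\subsection{General initial data and intermediate asymptotics}\label{Sec:MainProof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}] Existence, uniqueness and conservation of mass were established in Section~\ref{Sec:Cauchy}. Let $\varepsilon>0$ and choose a nonnegative $\phi\in\mathcal C_c^\infty(\R^{2d})$ such that $\nrm{f_0-\phi}1\le\varepsilon$. We read from~\eqref{fgamma} that $\phi\le f_{\gamma_2}(t_0)$ for suitable $t_0>0$ and $\gamma_2$. If $m>1$, take $t_0=1$ and $-\gamma_2$ large. If $m<1$, take first $t_0$ large and then $\gamma_2>0$ small. Next choose a profile with $\gamma_1>\gamma_2$ and $\nrm{g_{\gamma_1}}1\le\varepsilon$, and let $h$ be the solution of~\eqref{Eqn:f} with initial datum
\[
h_0:=\max\big\{\phi,f_{\gamma_1}(t_0)\big\}\,,\quad\mbox{so that}\quad\nrm{f_0-h_0}1\le2\,\varepsilon\,.
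\]
The function $g_0:=\mathsf S_{t_0}^{-1}h_0$ is locally Lipschitz, lies between $g_{\gamma_1}$ and $g_{\gamma_2}$, and equals $g_{\gamma_1}$ outside a compact set. Since $g_{\gamma_1}$ has compact support if $m>1$, and $|z|\,|\nabla g_{\gamma_1}|\le C\,g_{\gamma_1}$ if $m<1$, Assumption~\eqref{Initial:g} holds. By Proposition~\ref{Prop:Convergence} and~\eqref{SSCoV}, $\nrm{h(t)-f_\gamma(t_0+t)}1\to0$, where $\nrm{g_\gamma}1=\nrm{h_0}1$. The profiles are ordered, so $\nrm{g_\gamma-g_\star}1=\big|\nrm{h_0}1-1\big|\le2\,\varepsilon$. Moreover $\nrm{f(t)-h(t)}1\le2\,\varepsilon$ by contraction. Altogether,
\[
\limsup_{t\to+\infty}\,\nrm{f(t)-f_\star(t_0+t)}1\le4\,\varepsilon\,.
\]
It remains to remove the shift in time. With $\sigma:=R(t_0+t)/R(t)$, we have
\[
\nrm{f_\star(t)-f_\star(t_0+t)}1=\ird{\big|\sigma^{d\,(1+A)}\,g_\star\big(\sigma\,x,\sigma^A\,(v+x)-\sigma\,x\big)-g_\star(x,v)\big|}\,,
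\]
which tends to $0$ as $t\to+\infty$ because $\sigma\to1$. Since $\varepsilon$ is arbitrary, the proof is complete.\end{proof}

\section{Further remarks}\label{Sec:Further}

The two observations below justify our comments on Condition~\eqref{Energy}. They are not used in the proof of Theorem~\ref{Thm:Main}. As before, $\eta(s)=s\log s-s$.

\subsection{An equivalent form of the energy condition}

For a bounded nonnegative distributional solution of~\eqref{Eqn:f}, Condition~\eqref{Energy} holds if and only if $\nabla_vf$ and $\nabla_vf^m$ are in $\LL^2_\loc$. One implication is~\eqref{Gradients}. Conversely, Lemma~\ref{Lem:Chain} gives
\[
\frac{\nabla_vf\cdot\nabla_vf^m}{f+\delta}=\Delta_v\int_0^{f^m}\log\big(s^{1/m}+\delta\big)\,ds-(\partial_t+v\cdot\nabla_x)\,\eta(f+\delta)\,,
\]
and the right-hand side stays bounded in the sense of distributions as $\delta\to0$. By monotone convergence, $f^{m-2}\,|\nabla_vf|^2\,\mathbf 1_{\{f>0\}}$ is locally integrable. Hence $\nabla_v(f+\delta)^{m/2}$ is bounded in $\LL^2_\loc$, and~\eqref{Energy} follows.

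\subsection{The solution obtained by splitting}

In~\cite[Section~2.2]{BCD}, a bounded weak solution $f\in\mathcal C\big([0,\infty);\LL^1(\R^{2d})\big)$ is obtained as a strong limit of uniformly bounded functions $f_n$. They solve $\partial_tf_n=2\,\Delta_vf_n^m$ on a union $I^n$ of time intervals and $\partial_tf_n+2\,v\cdot\nabla_xf_n=0$ on its complement, and $a_n:=2\,\mathbf 1_{I^n}$ converges weakly to $1$. Smooth positive solutions of $\partial_tu=\Delta_vu^m$ satisfy $m\,\partial_t\eta(u)=\Delta_v\eta(u^m)-4\,|\nabla_vu^{m/2}|^2$. The diffusion steps are limits of such solutions, so that
\[
4\,a_n\,|\nabla_vf_n^{m/2}|^2\le a_n\,\Delta_v\eta(f_n^m)-m\,\big(\partial_t+(2-a_n)\,v\cdot\nabla_x\big)\,\eta(f_n)\,.
\]
Thus $\nabla_v\big(a_n\,f_n^{m/2}\big)$ is bounded in $\LL^2_\loc$. Since $a_n\,f_n^{m/2}$ converges to $f^{m/2}$ in the sense of distributions, $f$ satisfies~\eqref{Energy} and is the solution of Theorem~\ref{Thm:Main}.

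\end{document}
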